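# Algebraic solutions and the nonexistence of closed-form standing waves for a constitutive equation modeling stress in elastic materials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naz and Hereman used Lie's method to derive several closed-form solutions for shear waves in an elastic solid whose strain is proportional to $\sigma(\beta+\sigma^2)^n$. In each of them the stress $\sigma$ is an algebraic function. For every rational $n>0$ with $n\neq1$, we determine all solutions with algebraic stress. Apart from constants and simple waves, they are the hodograph images of an explicit list of conservation laws. For every real $n>0$ with $n\ne1$, we also prove that an analytic solution in which a Riemann invariant has a stationary point is either constant, a simple wave, or differentially transcendental. Hence no standing wave in a slab can be written with elementary, elliptic, hypergeometric, or Painlevé functions, even implicitly or by quadratures. Both results fail for $n=1$.

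## 1 Introduction

This paper examines how far the search for closed-form solutions can go for the system

$$\sigma_y=\delta u_{tt},\qquad u_y=\tfrac1\delta\,\sigma(\beta+\sigma^2)^n, \tag{1}$$

studied by Kannan *et al.* [2] and Magan *et al.* [3]. The unknowns are the shear stress $\sigma(y,t)$ and the displacement $u(y,t)$. The constants satisfy $\delta\ne0$, $\beta>0$, and $n>0$.

Standing and traveling waves were approximated by perturbation methods in [3]. Naz and Hereman [1] obtained exact solutions from an optimal system of Lie subalgebras. For general $n$, their stress depends on at most one of $y$ and $t$, and for $n=1$ they also found self-similar solutions. They computed seven conservation laws and conjectured that there are infinitely many (see also [4]). Their search for solutions in hyperbolic and Jacobi elliptic functions was unsuccessful. This leaves open whether their list is short because of the method or because few closed forms exist.

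We address the question for two classes of functions. The first consists of the solutions with algebraic stress, and it contains every solution in [1]. Theorem 2 lists this class completely for each rational $n\ne1$.

The second class is much larger. An analytic function is *differentially algebraic* if it and all its partial derivatives generate a field of finite transcendence degree over $\mathbb C$. Otherwise it is *differentially transcendental* (see [5] for a survey). The class contains the elementary, elliptic, Bessel, hypergeometric, and Painlevé functions. It is closed under arithmetic, composition, integration of closed forms, and solution of implicit equations. Theorem 1 and its corollary show that, for $n\neq1$, it contains no standing wave, and no periodic wave or pulse other than a simple wave.

Several ingredients are known. The hodograph transformation, the conservation laws of Section 2, and their use to generate solutions are classical [6, 7, 8]. The formal series and periods of Section 3 come from WKB theory [9]. Lemma 2 is an instance of a criterion in parameterized Galois theory [10, 11], and we prove it directly. The degree count in Lemma 3 follows Kovacic [12], and the division process in Lemma 4 is modeled on Brieskorn's [13]. To our knowledge, the two theorems are new. So is the argument of Section 4, which transfers a nonlinear differential equation from a singular solution to the WKB series.

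Section 2 recalls the hodograph form of (1). Sections 3 and 4 study the resulting linear equation. Theorems 1 and 2 are proved in Sections 5 and 6, and Section 7 lists open problems.

## 2 Hodograph form and conservation laws of system (1)

Rescaling $y$, $\sigma$, and $u$, we take $\beta=\delta=1$. Put $N=2n+1$ and

$$F=\sigma(1+\sigma^2)^n,\qquad Q=F'=(1+\sigma^2)^{n-1}(1+N\sigma^2),\qquad c=\sqrt Q,\qquad X=\int c\,d\sigma .$$

With $v=u_t$, system (1) gives $\sigma_y=v_t$ and $v_y=Q\sigma_t$. The Riemann invariants $r_\pm=v\pm X(\sigma)$ satisfy $(r_\pm)_y=\pm c\,(r_\pm)_t$, and

$$J=v_y\sigma_t-v_t\sigma_y=Q\sigma_t^2-\sigma_y^2=-(r_+)_t\,(r_-)_t. \tag{2}$$

If $J\equiv0$, one Riemann invariant is constant and $\sigma_y=\pm c\,\sigma_t$. Then the stress is constant, or it is a *simple wave*

$$t\pm c(\sigma)\,y=g(\sigma). \tag{3}$$

Where $J\neq0$, we use $(v,\sigma)$ as coordinates, with

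$$\partial_v=J^{-1}(\sigma_t\partial_y-\sigma_y\partial_t),\qquad \partial_\sigma=J^{-1}(v_y\partial_t-v_t\partial_y). \tag{4}$$

It follows that $y_\sigma=t_v$ and $t_\sigma=Qy_v$. Thus $y=\phi_v$ and $t=\phi_\sigma$, where

$$\phi_{\sigma\sigma}=Q(\sigma)\,\phi_{vv}. \tag{5}$$

The function $y(v,\sigma)$ also solves (5).

For any solution $\phi$ of (5), define $U$ by $dU=\phi_\sigma\,dv+Q\phi_v\,d\sigma$. Then $\mathrm D_y\phi-\mathrm D_tU=0$ is a conservation law of (1). If $\phi$ is not affine, then

$$y=\phi_v,\qquad t=\phi_\sigma,\qquad u=v\phi_\sigma+F\phi_v-U \tag{6}$$

defines a solution of (1) near a general point. Indeed, the Hessian of $\phi$ is $Qy_v^2-y_\sigma^2$. If it vanishes identically, then $y=g(v\pm X)$, and (5) gives $c'g'=0$. So $y$ and $t$ are constant and $\phi$ is affine.

Set $G_{0,0}=1$ and $G_{0,1}=\sigma$. For $i\ge1$, let $G_{i,j}''=QG_{i-1,j}$ with $G_{i,j}(0)=G_{i,j}'(0)=0$. The solutions of (5) that are polynomial in $v$ have the basis

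$$\phi_{m,j}=\sum_{0\le 2i\le m}\frac{v^{m-2i}}{(m-2i)!}\,G_{i,j}(\sigma),\qquad m\ge0,\quad j=0,1, \tag{7}$$

and $\partial_v\phi_{m,j}=\phi_{m-1,j}$. For complex $\sigma$, the $G_{i,j}$ are continued analytically along with $Q$.

These densities supply the infinitely many conservation laws expected in [1]. Up to equivalence, six of the seven found there are $\phi_{0,1}$, $\phi_{1,1}$, $\phi_{2,0}$, $\phi_{2,1}$, $\phi_{3,0}$, and $\phi_{3,1}$. The seventh is $t\sigma$.

## 3 Separated solutions of the hodograph equation

The function $\phi=e^{kv}\psi(\sigma)$ solves (5) when $p=\psi'/\psi$ satisfies

$$p'+p^2=k^2Q. \tag{8}$$

For each branch of $c$, equation (8) has a unique formal solution

$$p=kc+\sum_{j\ge0}p_jk^{-j},\qquad p_j\in\mathbb C(\sigma,c). \tag{9}$$

With $\ell=c'/c$, its first coefficients are

$$p_0=-\frac\ell2,\qquad p_1=\Big(\frac{\ell}{4c}\Big)'+\frac{\ell^2}{8c}.$$

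### 3.1 Two periods

The function $Q$ has simple zeros at $\pm\sigma_0$, where $\sigma_0=i/\sqrt N$. Let $\mathcal C$ be a simple loop around the segment $[-\sigma_0,\sigma_0]$ that leaves $\pm i$ outside. Each branch of $c$ is single-valued along $\mathcal C$, and any two branches differ by a constant factor.

**Lemma 1.** *For all $n>0$, $\oint_{\mathcal C}c\,d\sigma\ne0$. If $n\neq1$, then also $\oint_{\mathcal C}p_1\,d\sigma\ne0$.*

*Proof.* The principal branch of $Q$ is positive inside the segment. Collapsing $\mathcal C$ onto the segment gives the first claim.

Write $A=1+\sigma^2$ and $B=1+N\sigma^2$, so that $\ell=(n-1)\sigma/A+N\sigma/B$. Put

$$a=-\frac{(n-1)^2}{n+1}\,\frac\sigma A-\frac{N\sigma}{3B}.$$

Differentiation and the identity $2n\sigma^2/(AB)=1/A-1/B$ give

$$\frac{\ell^2}{c}=\Big(\frac ac\Big)'+\frac1{3n(n+1)c}\Big(\frac{(n-1)(5n^2+6n+4)}{A}+\frac{(4-2n)N}{B}\Big),$$

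$$\Big(\frac\sigma c\Big)'=\frac1c\Big(\frac1B-\frac{(n-1)\sigma^2}{A}\Big).$$

Therefore

$$\oint_{\mathcal C}p_1\,d\sigma=\frac{n-1}{24n(n+1)}\oint_{\mathcal C}\frac{5n^2+6n+4+(4-2n)N\sigma^2}{A\,c}\,d\sigma .$$

The last integrand is integrable at $\pm\sigma_0$, so the loop can again be collapsed. On the segment $-1\le N\sigma^2\le0$. The numerator thus lies between $5n^2+6n+4$ and $5n^2+8n$, and it is positive. ∎

### 3.2 Dependence on the separation constant

Let $\mathbb F=\mathbb C(\sigma,Q)$ and $\mathbb K=\mathbb F(k)$. These fields are closed under $d/d\sigma$ because $Q'/Q$ is rational.

**Lemma 2.** *For all $n>0$, the series $p,\partial_kp,\partial_k^2p,\dots$ obtained from (9) are algebraically independent over $\mathbb K$.*

*Proof.* On $S_j=\mathbb K[P_0,\dots,P_j]$, extend $d/d\sigma$ to a derivation $\mathcal D$ by

$$\mathcal DP_0=k^2Q-P_0^2,\qquad \mathcal DP_j=-2P_0P_j+R_j,\qquad R_j=\partial_k^j(k^2Q)-\sum_{0<i<j}\tbinom ji P_iP_{j-i}.$$

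The kernel of the map $P_j\mapsto\partial_k^jp$ is a proper $\mathcal D$-stable ideal. So it suffices to show that each $S_j$ is *simple*, meaning that it has no such ideal except zero.

**Step 1: $S_0$ is simple.** Otherwise, a root of a generator of the ideal is a solution $\hat p$ of (8) that is algebraic over $\mathbb K$.

The elements of $\mathbb F$ are meromorphic at $\sigma_0$. The substitution $\sigma=\sigma_0+\eta^2\xi$, $k=\eta^{-3}$ therefore embeds $\mathbb K$ in $\mathbb C(\xi)((\eta))$. Then $\tilde p=\eta^2\hat p$ is a Puiseux series in $\eta$ with coefficients algebraic in $\xi$, and

$$\tilde p_\xi+\tilde p^2=Q'(\sigma_0)\,\xi+O(\eta^2).$$

No negative power of $\eta$ can occur, so the constant term is an algebraic solution of $\tilde p_\xi+\tilde p^2=Q'(\sigma_0)\xi$. Such a solution is the logarithmic derivative of an entire function, and hence rational. But it must grow like $\xi^{1/2}$, which is a contradiction.

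**Step 2: reduction to a linear equation.** Suppose $S_{j-1}$ is simple and $\mathfrak a$ is a nonzero proper stable ideal of $S_j$. Let $m\ge1$ be the least degree in $P_j$ of a nonzero element of $\mathfrak a$.

The coefficients of $P_j^m$ in elements of $\mathfrak a$ of degree at most $m$ form a nonzero stable ideal of $S_{j-1}$. Hence $\mathfrak a$ contains an element $W=P_j^m-mfP_j^{m-1}+\cdots$. Since $\mathcal DW+2mP_0W$ has lower degree, it vanishes. Its coefficient of $P_j^{m-1}$ gives

$$\mathcal Df+2P_0f=R_j,\qquad f\in S_{j-1}. \tag{10}$$

We show that (10) has no solution.

**Step 3: $j=1$.** Comparing degrees forces $f=aP_0^2+bP_0+e$ with $a,b,e\in\mathbb K$. Elimination of $b$ and $e$ leaves

$$\tfrac12a'''-2k^2c\,(ca)'=2kc^2 .$$

Expand $a=a_0k^m+\cdots$ at $k=\infty$, with $0\neq a_0\in\mathbb F$. Since $c$ branches at $\sigma_0$, we have $c\notin\mathbb F$ and so $(ca_0)'\ne0$. Thus $m=-1$ and $(ca_0)'=-c$. This contradicts Lemma 1.

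**Step 4: $j\ge2$.** First note that

$$\mathcal De=\mu P_0e\quad\text{with } e\in S_{j-1},\ \mu\in\mathbb C\setminus\{0\}\qquad\Longrightarrow\qquad e=0. \tag{11}$$

Indeed, a nonzero $e$ would generate a stable ideal. It would then lie in $\mathbb K$, and so would $\mathcal De$.

Differentiating (10) with respect to $P_{j-1}$ shows that $g=\partial f/\partial P_{j-1}$ satisfies $\mathcal Dg=-2jP_1$. Let $P_i$ be the last variable occurring in $g$, so that $i\geq1$, and put $e=\partial g/\partial P_i\ne0$.

If $i\ge2$, then $\mathcal De=2P_0e$, contrary to (11). If $i=1$, then $\mathcal De-2P_0e=-2j$. In that case $\partial e/\partial P_1$ satisfies (11) with $\mu=4$, so $e\in S_0$. If $e$ has degree $m$ and leading coefficient $e_m$, then $\mathcal De-2P_0e$ has leading term $-(m+2)e_mP_0^{m+1}$. It therefore cannot equal $-2j$. ∎

### 3.3 Fixed separation constant

**Lemma 3.** *Let $n>0$ be rational, $n\ne1$, and $k\in\mathbb C\setminus\{0\}$. Then (8) has no algebraic solution.*

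*Proof.* Let $p$ be one. At a finite point $\sigma_1$, the exponent of $Q$ exceeds $-1$. So (8) allows either $p=o(1/(\sigma-\sigma_1))$ or $p\sim1/(\sigma-\sigma_1)$. All finite residues of $p\,d\sigma$ on the Riemann surface of $p$ are thus nonnegative.

At each point above infinity, (8) gives

$$p=kc-\frac n{2\sigma}+o(\sigma^{-1}),\qquad c=\sigma^n(c_0+c_1\sigma^{-2}+\cdots), \tag{12}$$

for some branch of $c$. Unless $n$ is an odd integer, $c$ has no term in $\sigma^{-1}$. The residues at infinity are then positive, which contradicts the residue theorem.

Let $n\ge3$ be odd. Then $p=\psi'/\psi$ for an entire solution of $\psi''=k^2Q\psi$, so $p$ is rational. Hence $\psi=He^R$, where $H$ is a polynomial of some degree $d$ and $R'$ is the polynomial part of $kc$.

Put $\gamma(\tau)=\sqrt{Q(i\tau)}$ on the interval $I=(-N^{-1/2},N^{-1/2})$. The coefficient of $\sigma^{-1}$ in $c$ is $\frac1{2\pi i}\oint_{\mathcal C}c\,d\sigma=\pm\frac1\pi\int_I\gamma\,d\tau$. By (12), $k$ is real and

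$$|k|\int_I\gamma\,d\tau=\Big(d+\frac n2\Big)\pi>(d+1)\pi. \tag{13}$$

We may take $R$ even with real coefficients. The real or imaginary part of $\psi(i\tau)$ is then a nonzero real solution of $\chi''+k^2\gamma^2\chi=0$ with at most $d$ zeros.

On the other hand, the function $\gamma^{-1/2}\sin\big(\theta+|k|\int\gamma\,d\tau\big)$ solves

$$\chi''+\big(k^2\gamma^2-\gamma^{1/2}(\gamma^{-1/2})''\big)\chi=0 .$$

By (13), it has at least $d+2$ zeros in $I$ for a suitable constant $\theta$. Since $\log\gamma$ is strictly concave, $(\gamma^{-1/2})''>0$. Sturm's comparison theorem gives at least $d+1$ zeros to every real solution of $\chi''+k^2\gamma^2\chi=0$. This is a contradiction. ∎

## 4 Singular solutions of the hodograph equation

### 4.1 Transfer of a differential equation

Fix $\lambda\notin\mathbb Z$ and put $q=1/k$. Define $\mathcal B$ termwise on Laurent series in $q$ by

$$\mathcal B(q^m)=\frac{z^{\lambda+m}}{\Gamma(\lambda+m+1)}.$$

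Then

$$\partial_z\mathcal B(a)=\mathcal B(ka),\qquad z\,\mathcal B(a)=\mathcal B(a^\sharp),\qquad a^\sharp=q^2a_q+(\lambda+1)qa. \tag{14}$$

**Lemma 4.** *Let $E,h\in\mathbb C[[q]]$ with $E=q+O(q^2)$ and $h(0)\ne0$, and let $p\in q^{-1}\mathbb C[[q]]$. For an indeterminate $s$, put*

$$T[a]=\mathcal B(ae^{sE}),\qquad w=\frac{T[kh]}{T[h]},\qquad \omega=\frac{T[ph]}{T[h]},\qquad \nabla=\frac1{w_z}\,\partial_z .$$

*Let $\Pi$ be a polynomial with complex coefficients. If $\Pi(\omega,\nabla\omega,\dots,\nabla^d\omega)=0$, then $\Pi(p,\partial_kp,\dots,\partial_k^dp)=0$.*

The idea is that, for large $s$, $T[h]$ resembles a plane wave whose wave number $k$ varies slowly. Then $w$ measures $k$ and $\omega$ measures $p(k)$. The proof itself is algebraic.

*Proof.* Put $x=sz$, $\epsilon=1/s$, and $\zeta=z/s=\epsilon^2x$. For $a\in\mathbb C[[q]]$, the coefficient of $z^m$ in $z^{-\lambda}T[a]$ has degree at most $m$ in $s$. The series in $s$ and $z$ with this property form a ring, which embeds in $\mathbb C[[x,\epsilon]]$. We may therefore compute in $\mathbb C((x))((\epsilon))$.

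The subring $\mathcal R=\mathbb C[[\zeta,\epsilon]][\zeta^{-1}]$ lies in $\mathbb C(x)((\epsilon))$, and $\partial_z$ acts on it as $\epsilon\partial_\zeta$.

**Step 1: reduction to one quotient.** Let $f=q^2E_q=q^2+O(q^3)$. By (14),

$$T[fa]=\zeta T[a]-\epsilon T[a^\sharp]. \tag{15}$$

Write $a\in\mathbb C[[q]]$ as $a_0+a_1q+fb$ with $b\in\mathbb C[[q]]$. Then

$$T[a]=a_0T[1]+a_1T[q]+\zeta T[b]-\epsilon T[b^\sharp].$$

Iteration of this formula converges $\epsilon$-adically. With $\rho=T[q]/T[1]$, it yields $\alpha_a^0,\alpha_a^1\in\mathbb C[[\zeta,\epsilon]]$ such that

$$\frac{T[a]}{T[1]}=\alpha^0_a+\alpha^1_a\,\rho,\qquad a=\alpha^0_a(f,0)+\alpha^1_a(f,0)\,q. \tag{16}$$

Solving (15) for $T[a]$ extends (16) to $a\in q^{-1}\mathbb C[[q]]$, with coefficients in $\mathcal R$. In particular, $\alpha^1_k(f,0)=q^{-2}+O(q^{-1})$, and

$$\rho_z=1-\rho\,(\alpha^0_k+\alpha^1_k\rho). \tag{17}$$

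**Step 2: $\rho$ is transcendental over $\mathcal R$.** Direct expansion gives

$$\frac\rho\epsilon=\frac{x\,b'(x)}{b(x)}+O(\epsilon),\qquad b(x)=\sum_{j\ge0}\frac{x^j}{j!\,\Gamma(\lambda+j+1)}.$$

The entire function $b$ has order $1/2$, so it has infinitely many zeros. Hence $xb'/b$ is transcendental over $\mathbb C(x)$. An algebraic equation for $\rho/\epsilon$ over $\mathbb C(x)((\epsilon))$ would give one for $xb'/b$ at lowest order in $\epsilon$, so there is none.

**Step 3: substitution of another solution of (17).** Map $\mathcal R$ into $\mathbb C((q))[[\epsilon]]$ by $\zeta\mapsto f(q)$. Under this map, $\partial_z$ becomes $\epsilon f_q^{-1}\partial_q$.

At $\epsilon=0$, the right side of (17) vanishes for $\rho=q$, by (16). Its derivative with respect to $\rho$ at this root is $-2/q+O(1)$, which is nonzero. So the image of (17) can be solved recursively in powers of $\epsilon$, giving a solution $\hat\rho=q+O(\epsilon)$.

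By Step 2, the assignment $\rho\mapsto\hat\rho$ defines a differential homomorphism $\iota:\mathcal R[\rho]\to\mathbb C((q))[[\epsilon]]$. It extends to quotients whose denominators have nonzero image.

By (16), $\iota(T[a]/T[1])=a+O(\epsilon)$. Thus $\iota(w)=k+O(\epsilon)$ and $\iota(\omega)=p+O(\epsilon)$. Since $\iota(\nabla g)=\partial_q\iota(g)/\partial_q\iota(w)$, induction gives

$$\iota(\nabla^j\omega)=\partial_k^jp+O(\epsilon).$$

Apply $\iota$ to the given relation and set $\epsilon=0$. ∎

### 4.2 Absence of algebraic singularities

**Proposition.** *Let $n>0$, $n\ne1$, and $z=v-v_0(\sigma)$ with $v_0$ holomorphic. Suppose that*

$$Y=\sum_{j\ge j_0}b_j(\sigma)\,z^{j/\nu}$$

*is a convergent Puiseux series that solves (5) and is differentially algebraic. Then only nonnegative integer powers of $z$ occur in $Y$.*

*Proof.* Multiplying $z^{1/\nu}$ by a $\nu$th root of unity commutes with $\partial_v$ and $\partial_\sigma$. So every conjugate of $Y$ is a differentially algebraic solution. The part of $Y$ with exponents in a given class modulo $\mathbb Z$ is a linear combination of these conjugates.

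We may therefore assume that the exponents of $Y$ lie in one class and that the lowest one, $\lambda$, is not a nonnegative integer. We also move $\sigma$ slightly to avoid $\pm i$, $\pm\sigma_0$, and the zeros of the leading coefficient. The coefficient of $z^{\lambda-2}$ in (5) gives $v_0'^2=Q$. Choose the branch of $c$ for which $v_0'=-c$.

Suppose first that $\lambda$ is a negative integer. The polar part of $Y$ also solves (5). It equals $h(\sigma,\partial_z)z^{-1}$, where $h(\sigma,k)$ is a nonzero polynomial in $k$, and (5) becomes

$$(\partial_\sigma+kc)^2h=k^2Qh. \tag{18}$$

Thus $kc+h'/h$, expanded at $k=\infty$, is the series (9). All its $k$-derivatives then lie in one finitely generated field, contrary to Lemma 2.

Suppose now that $\lambda\notin\mathbb Z$, and write $Y=\mathcal B(h)$ with $h=\sum_{m\ge0}h_m(\sigma)q^m$. Again (18) holds, so

$$h'/h=p-kc,\qquad Y_v=\mathcal B(kh),\qquad Y_\sigma=\mathcal B(ph). \tag{19}$$

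Put $w=Y_v/Y$, $\omega=Y_\sigma/Y$, and $\nabla=w_v^{-1}\partial_v$. Here $w_v=-\lambda z^{-2}+\cdots$ is nonzero. Since $Y$ is differentially algebraic, there is a nonzero polynomial $\Pi$ over $\mathbb C$ with

$$\Pi(\omega,\nabla\omega,\dots,\nabla^d\omega)=0. \tag{20}$$

The coefficient of each power of $z$ in (20) is a polynomial in $h_0^{-1}$ and finitely many coefficients of $h$ and $ph$. By (19), these functions continue analytically along every path that avoids $\pm i$ and $\pm\sigma_0$, and $h_0$ does not vanish there. So (20) persists under continuation, as an identity of formal series in $z$.

Continue to a point of $\mathcal C$, and then go $s$ times around $\mathcal C$. The series $p$ returns to itself. Since $\oint_{\mathcal C}p_0\,d\sigma=-\pi i$, the series $h$ becomes

$$(-1)^s\,h\,e^{sE},\qquad E=\sum_{j\ge1}q^j\oint_{\mathcal C}p_j\,d\sigma .$$

The sign cancels in $w$ and $\omega$. Each coefficient of (20) is now a polynomial in $s$ that vanishes at all positive integers. Hence (20) holds for an indeterminate $s$.

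By Lemma 1, the coefficient of $q$ in $E$ is nonzero. This is the only place where $n\ne1$ is used. After rescaling $s$, Lemma 4 applies for each fixed $\sigma$ near the chosen point. It gives $\Pi(p,\partial_kp,\dots,\partial_k^dp)=0$, contrary to Lemma 2. ∎

## 5 Waves without a closed form

**Theorem 1.** *Let $n>0$ be real, $n\ne1$. Consider a real-analytic solution of (1) on a connected open set. Suppose that the stress is neither constant nor a simple wave, and that $r_+$ or $r_-$ has a stationary point. Then $\sigma$ and $u$ are differentially transcendental.*

*Proof.* If $u$ is differentially algebraic, so is $\sigma=F^{-1}(u_y)$. Assume therefore that $\sigma$ is differentially algebraic.

The field generated by $y$, $t$, $v$, $Q(\sigma)$, $\sigma$, and the derivatives of $\sigma$ has finite transcendence degree. It is closed under $\partial_y$ and $\partial_t$. Since $J\not\equiv0$, it is also closed under the derivations (4). Hence $y(v,\sigma)$ is a differentially algebraic solution of (5).

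Changing the sign of $c$ if necessary, let $r_+$ be stationary at a point. Take analytic characteristic coordinates $(\xi,\eta)$ centered there, with $\xi_y=c\,\xi_t$ and $\eta_y=-c\,\eta_t$. Then $r_+=r_+(\xi)$ and $r_-=r_-(\eta)$. Both are nonconstant by (2), and $r_+'(0)=0$.

After a complex reparametrization, $r_+=r_+(0)+\xi^\nu$ with $\nu\ge2$. Move along $\xi=0$ to a point where $r_-'\ne0$. Since $2X(\sigma)=r_+-r_-$, the pair $(\xi,\sigma)$ is a coordinate system near this point.

On $\xi=0$, the vector $\partial_\xi$ is the same whether $\sigma$ or $\eta$ is held fixed, because $r_+'(0)=0$. It is a nonzero multiple of $\partial_y+c\,\partial_t$, so $y_\xi\neq0$.

Thus $y$ is a convergent series in $\xi=z^{1/\nu}$, where $z=v+X(\sigma)-r_+(0)$, and its coefficient of $z^{1/\nu}$ is nonzero. This contradicts the Proposition. ∎

**Corollary.** *Let $n>0$, $n\ne1$. A real-analytic solution of (1) on a connected open set $\Omega$ is differentially transcendental in each of the following cases.*

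1. *The set $\Omega$ contains a rectangle $[y_1,y_2]\times[t_1,t_2]$, each of the faces $y=y_1$ and $y=y_2$ is free ($\sigma=0$) or fixed ($u=0$), and the stress is not constant.*
2. *The set $\Omega$ contains a line $t=t_0$ or $y=y_0$ on which the pair $(\sigma,u_t)$ is periodic or has the same finite limit at both ends, and the stress is neither constant nor a simple wave.*

*Proof.* In case 2, $r_+$ has a critical point along the line. Since $(r_+)_y=c\,(r_+)_t$, this is a stationary point.

In case 1, use $J=Q\sigma_t^2-\sigma_y^2=v_y^2/Q-v_t^2$. Then $J\le0$ on a free face and $J\ge0$ on a fixed face. Between two free faces, Rolle's theorem gives a point with $\sigma_y=0$, where $J\ge0$. Between two fixed faces, it gives a point with $v_y=0$, where $J\le0$. So $J$ has a zero in every case, and by (2) a Riemann invariant is stationary there.

Finally, a simple wave satisfying either boundary condition would have constant stress on a face. The characteristics cross that face, so its stress would be constant everywhere. ∎

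Very simple initial data are affected. With $u=0$ and $u_t=y$ at $t=0$, the solution is given by $F(\sigma)=t$. With $u=0$ and $u_t=y^2$, we have $J=4y^2$ at $t=0$, so the solution is differentially transcendental for every $n\neq1$. The same holds for $u=0$ and $u_t=a\sin y$ at every amplitude $a\ne0$.

## 6 Algebraic solutions of system (1)

### 6.1 Result for rational $n\neq1$

**Theorem 2.** *Let $n>0$ be rational, $n\ne1$. The stress of an analytic solution of (1) is algebraic over $\mathbb C(y,t)$ if and only if one of the following holds:*

- *it is constant;*
- *it is a simple wave (3) with $g$ algebraic;*
- *the solution is given by (6), where $\phi$ is a non-affine finite linear combination of the densities in Table 1.*

| Exponent | Admissible densities (7) |
|---|---|
| $n$ an integer, $n\ge2$ | all $\phi_{m,0}$ and $\phi_{m,1}$ |
| $2n$ an odd integer | $\phi_{m,0}$ with $m\le5$, and $\phi_{m,1}$ with $m\le2$ |
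| $2n$ not an integer | $\phi_{m,0}$ with $m\le3$, and $\phi_{m,1}$ with $m\le2$ |

*Table 1. Conserved densities that generate solutions with algebraic stress.*

*Proof.* When $J\equiv0$, the claim follows from (3). So let $J\not\equiv0$, and suppose that $\sigma$ is algebraic.

The field $K=\mathbb C(y,t,\sigma,Q(\sigma))$ has transcendence degree two and is closed under (4). Any element of $K$ that depends on $\sigma$ alone is algebraic in $\sigma$. Otherwise $y$ and $t$ would both be functions of $\sigma$.

**Step 1: $y$ satisfies a linear equation in $v$.** Take a smooth projective surface with function field $K$ on which $\sigma$ is a morphism to $\mathbb P^1$. On it, $dv=\sigma_y\,dt+Q\sigma_t\,dy$ is a closed rational form.

Let $Z$ be an irreducible curve on which $\sigma$ is nonconstant. Near a general point of $Z$, choose coordinates $(\sigma,\xi)$ with $Z=\{\xi=0\}$. Write $dv=f\,d\xi+g\,d\sigma$. Then $f\not\equiv0$ and $\partial_v=f^{-1}\partial_\xi$.

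If $f$ has a pole along $Z$, then $\partial_v$ does not increase pole orders along $Z$. If $f$ is regular, then so is $g$, because $g_\xi=f_\sigma$. In that case $v$ is holomorphic, and $\xi$ can be chosen so that $v=v_0(\sigma)+\xi^\nu$ with $\nu\geq1$. By the Proposition, $y$ is holomorphic in $(v,\sigma)$, so every $\partial_v^jy$ is regular along $Z$.

The curves $Z$ are the places of the one-variable function field $K/\mathbb C(\sigma)$. Thus all $\partial_v^jy$ lie in the Riemann–Roch space of the polar divisor of $y$. This space has finite dimension over $\mathbb C(\sigma)$. Hence $y$ satisfies a linear differential equation in $v$ with coefficients in $\mathbb C(\sigma)$.

**Step 2: $\phi$ is polynomial in $v$.** By Step 1, near a general point,

$$y=\sum_i e^{k_i(\sigma)v}\,Y_i(v,\sigma),$$

with distinct $k_i$ and nonzero polynomials $Y_i$ in $v$. Substitution in (5) gives $k_i'=0$, from the highest power of $v$ in each term.

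A suitable polynomial in $\partial_v$ with constant coefficients maps $y$ to a nonzero solution $e^{k_iv}\psi(\sigma)$ of (5) lying in $K$. Then $\psi'/\psi\in K$ is an algebraic solution of (8), and Lemma 3 gives $k_i=0$.

So $y$ is polynomial in $v$. Since $t_v=y_\sigma$, so are $t$ and $\phi$. Hence $\phi$ is a finite combination of the $\phi_{m,j}$.

**Step 3: the coefficients of $\phi_v$ and $\phi_\sigma$ are algebraic.** If $y$ has degree $m\ge1$ in $v$, then $\partial_v^{m-1}y=a(\sigma)v+b(\sigma)$ with $a\ne0$. By (5), $a$ and $b$ are affine in $\sigma$, so $v\in K$. If $m=0$, then $y=a\sigma+b$ and $t=av+\mathrm{const}$ with constants $a\ne0$ and $b$. Again $v\in K$.

Repeated application of $\partial_v$ now shows that the coefficients of $y$ and $t$, as polynomials in $v$, lie in $K$. They are therefore algebraic in $\sigma$.

Conversely, if a non-affine $\phi$ has an algebraic gradient, then (6) has algebraic stress. For integer $n$, all $\phi_{m,j}$ are polynomials, and the proof is complete.

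**Step 4: fractional $n$.** Let $\mu>0$ be rational but not an integer, and let $j=0$ or $1$. Then $\int\sigma^{2j}(1+\sigma^2)^\mu d\sigma$ is transcendental.

Indeed, if there were an algebraic primitive, taking a trace would give one of the form $R(\sigma)(1+\sigma^2)^\mu$ with $R$ rational. Comparing exponents shows that this primitive vanishes at $\pm i$. But the integrand has constant sign between $-i$ and $i$.

Put $G=G_{1,0}=\big((1+\sigma^2)^{n+1}-1\big)/(2n+2)$ and $V=\int_0^\sigma F^2d\sigma$. Integration by parts gives

$$G_{1,1}=\sigma G-2\!\int_0^\sigma\! G\,d\sigma,\qquad G_{2,0}'=FG-V,\qquad G_{3,0}'=FG_{2,0}+GV-2\!\int_0^\sigma\! GF^2d\sigma .$$

Thus $G_{1,1}'$ is algebraic, while $G_{1,1}$ is transcendental.

If $2n\notin\mathbb Z$, then $V$ and $G_{2,0}'$ are transcendental, and we set $M=4$. If $2n$ is odd, then $V$ is a polynomial and $G_{2,0}$ is algebraic. In this case $G_{3,0}'$ is transcendental, because it contains $\int\sigma^2(1+\sigma^2)^{3n+1}d\sigma$, and we set $M=6$.

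In both cases, $G_{i,0}$ is algebraic for $2i<M$ and $G_{M/2,0}'$ is not. So the densities in Table 1 have algebraic gradients.

Now let $\phi$ have an algebraic gradient and degree at most $M$ in $v$. Let $m$ be the largest index for which $\phi_{m,1}$ occurs. If $m\ge3$, the coefficient of $v^{m-3}$ in $\phi_v$ is a nonzero multiple of $G_{1,1}$ plus an algebraic function. This is impossible, so $m\le2$. The coefficient of $v^0$ in $\phi_\sigma$ then excludes $\phi_{M,0}$.

Degrees above $M$ cannot occur either, since some $v$-derivative of $\phi$ would have degree $M$ and an algebraic gradient. ∎

Table 2 shows the first solutions, which are valid for every $n$. The first two appear in [1].

| Density $\phi$ | Equation for the stress |
|---|---|
| $\phi_{1,1}$ | $\sigma=y$ |
| $\phi_{2,0}$ | $F(\sigma)=t$ |
| $\phi_{1,1}+\mu\phi_{2,0}$ | $\sigma-\mu^2F(\sigma)=y-\mu t$ |
| $\phi_{2,1}$ | $y^2=2\sigma^2\big(t-\sigma F(\sigma)+G(\sigma)\big)$ |
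| $\phi_{3,0}$ | $t^2=2F(\sigma)^2\big(y-G(\sigma)\big)$ |

*Table 2. The simplest solutions generated by conservation laws.*

### 6.2 Result for $n=1$

For $n=1$ the second period in Lemma 1 vanishes, and both theorems fail. To see this, we use the standard invariant-subspace ansatz $\sigma=f(y)t+g(y)$ [14]. It reduces $\sigma_{yy}=(\sigma+\sigma^3)_{tt}$ to

$$f''=6f^3,\qquad g''=6f^2g.$$

First take $g=0$ and $f=\operatorname{sn}\operatorname{dn}/\operatorname{cn}$, with argument $\sqrt3\,y$ and modulus $1/\sqrt2$. Then $f'^2=3(1+f^4)$, and

$$\sigma=t\,f(y),\qquad u=\tfrac16t^3f'(y)+t\int f\,dy,\qquad J=f^2-3t^2.$$

This solution in Jacobi functions is differentially algebraic, although $J$ has zeros and does not vanish identically. So Theorem 1 fails.

Next take $f=1/(\sqrt3\,y)$ and $g=y^2$ for $y>0$. Then

$$\sigma=\frac t{\sqrt3\,y}+y^2,\qquad u=-\frac{t^3}{6\sqrt3\,y^2}+yt^2+\Big(\frac{\ln y}{\sqrt3}+\frac{\sqrt3}4y^4\Big)t+\frac{y^3}3+\frac{y^7}7 .$$

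The stress is rational and $J=1/(3y^2)+6\sigma-9y^2\not\equiv0$. Since $u_t$ contains $\ln y$, this solution does not come from a polynomial $\phi$. So Theorem 2 fails as well.

## 7 Conclusions and future work

For rational $n\ne1$, the solutions of (1) with algebraic stress are now completely known. They are the constants, the algebraic simple waves, and the images of the conservation laws in Table 1. For every real $n>0$ with $n\neq1$, standing waves are differentially transcendental, and so are periodic waves and pulses that are not simple waves. In particular, no exact standing wave of the kind approximated in [3] has a finite expression in the functions listed in Section 1.

Three questions remain open. Theorem 1 does not classify the differentially algebraic solutions whose Jacobian $J$ never vanishes. For $n=1$, we have not listed all algebraic solutions, and we do not know whether a closed-form standing wave exists. Finally, the cylindrical models of [4] are not linearized by the transformation in Section 2 and would need a different method.
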